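# Müller's theorem for cotilting bimodules of arbitrary injective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantese and Tonolo characterized the reflexive objects of the derived duality induced by a faithfully balanced 1-cotilting bimodule. We characterize the reflexive modules and unbounded complexes for $n$-cotilting bimodules, for every $n$, over arbitrary rings, assuming balance on one side only. The main tool is a formula for the cohomology of the derived bidual in terms of finitely $U$-presented modules. We deduce that the rings of a faithfully balanced cotilting bimodule are always semiperfect. Examples show that no side condition can be omitted, and that for $n\ge2$ a reflexive complex need not have reflexive cohomology.

## 1. Introduction

Write $\operatorname{Prod}U$ for the class of summands of products of copies of $U$, and ${}^\perp U=\{M:\operatorname{Ext}^{>0}(M,U)=0\}$. A module $U$ is *$n$-cotilting* if:

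- **(C1)** its injective dimension is at most $n$;
- **(C2)** $\operatorname{Prod}U\subseteq{}^\perp U$;
- **(C3)** some injective cogenerator has a finite left resolution by modules in $\operatorname{Prod}U$.

A bimodule ${}_RU_S$ is $n$-cotilting if it is so on both sides. On either side put
$$\Delta=\operatorname{Hom}(-,U),\qquad \Gamma=\operatorname{Ext}^1(-,U),\qquad D=\mathbf R\!\operatorname{Hom}(-,U).$$
An object $X$ of the unbounded derived category $\mathcal D(R)$ is *reflexive* if the unit $\eta_X:X\to D^2X$ is an isomorphism. This is called $\mathcal D$-reflexive in [MT2]. Modules are complexes in degree $0$. We write
$$\widehat X=H^0D^2X,\qquad \eta^0_X=H^0(\eta_X):H^0X\to\widehat X .$$
A module $M$ is *linearly compact* if $M\to\varprojlim M_\lambda$ is onto for every inverse system of epimorphisms $M\to M_\lambda$. Equivalently, every finitely solvable system of congruences modulo submodules is solvable.

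### Previous results

Let $U$ be faithfully balanced.

- For $n=0$, the reflexive modules are the linearly compact ones (Müller [Mü]).
- For $n=1$, Mantese and Tonolo [MT2, Theorem 5.4], building on [CF, MRT, Ba], proved that $M$ is reflexive if and only if it is $U$-linearly compact, $\Delta$-dense, and
$$\Delta\Gamma M=\Delta\Gamma^2M=\Delta\Gamma^3M=0 .$$
Their $U$-linear compactness is linear compactness for a restricted class of inverse systems. $\Delta$-density means that each element of $\Delta^2M$ agrees with an evaluation on any given finite subset of $\Delta M$. A complex is reflexive exactly when its cohomology modules are [MT1, Corollary 3.6].
- For $n=1$, both rings are semiregular [MRT], and they are semiperfect when noetherian [MT2, Proposition 3.5]. Over a left artinian ring the reflexive modules are the finitely generated ones [MT2, Corollary 3.7]. The recent paper [MM] develops the artinian theory, again for $n=1$.
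- For $n\ge2$, the only characterization I know concerns finitely generated cotilting modules over Artin algebras [MT1, §3].

### New results

**In Theorems A–C and Sections 2–4, ${}_RU_S$ is an $n$-cotilting bimodule, $n\ge 0$ is arbitrary, and $S=\operatorname{End}({}_RU)$.**

Let $\operatorname{pres}U$ be the category of cokernels of $R$-maps $U^a\to U^b$ with $a,b$ finite. Let $\iota:\operatorname{pres}U\to\mathrm{Ab}$ be the forgetful functor. Let $\mathcal C$ be the class of submodules of products of modules in $\operatorname{pres}U$. Call a left $R$-module $M$

- *$\mathcal C$-linearly compact* if $M\to\varprojlim M_\lambda$ is onto for every inverse system of epimorphisms $M\to M_\lambda$ with all $M_\lambda\in\mathcal C$;
- *$\mathcal C$-dense* if every map $M\to N$ with $N\in\operatorname{pres}U$ has its cokernel in $\mathcal C$;
- *orthogonal* if, for $1\le i\le n$, every natural transformation $\operatorname{Ext}^i_R(M,-)\to\iota$ on $\operatorname{pres}U$ is zero.

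These notions involve only the left module ${}_RU$.

**Theorem A.** *For a left $R$-module $M$ the following are equivalent.*

1. *$M$ is reflexive.*
2. *$M$ is $\mathcal C$-linearly compact, $\mathcal C$-dense and orthogonal, and $M\in\mathcal C$.*
3. *$M$ is $\mathcal C$-linearly compact and $\mathcal C$-dense, and both $M$ and $\widehat M$ are orthogonal.*

For $n=1$, orthogonality in (2) is the single condition $\Delta\Gamma M=0$. In (3) it is $\Delta\Gamma M=\Delta\Gamma^3M=0$. Our density and compactness conditions use different test modules from those of [MT2]. Theorem D shows that some such change is necessary, both to use fewer vanishing conditions and to pass beyond $n=1$.

For complexes, a *test* of $X$ is a morphism $f:X\to N$ in $\mathcal D(R)$ with $N\in\operatorname{pres}U$. Write $f_*=H^0(f)$, and consider the following conditions on $X$.

- **(Sep)** The maps $f_*$, for $f$ a test, have zero common kernel.
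- **(Den)** For each test $f:X\to N$ and each $z\in N\setminus\operatorname{im}f_*$, there is $g:N\to N'$ in $\operatorname{pres}U$ with $gf=0$ and $g(z)\ne0$.
- **(Lc)** Every finitely solvable system $f_{j*}(x)=z_j$, with tests $f_j:X\to N_j$ and $z_j\in N_j$, has a solution $x\in H^0X$.

**Theorem B.** *Let $X\in\mathcal D(R)$ and $i\in\mathbb Z$. There is a natural isomorphism*
$$H^iD^2X\;\cong\;\operatorname{Nat}_{\operatorname{pres}U}\big(\operatorname{Hom}_{\mathcal D(R)}(X[i],-),\ \iota\big).$$
*The map $H^i(\eta_X)$ is injective if and only if $X[i]$ satisfies* (Sep)*. It is surjective if and only if $X[i]$ satisfies* (Den) *and* (Lc)*. Hence $X$ is reflexive if and only if all its shifts satisfy these three conditions.*

For faithfully balanced $U$ this applies on both sides, so $D$ is a duality between the two categories so described.

**Theorem C.**

1. *$S$ is semiperfect. If $U$ is faithfully balanced, so is $R$.*
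2. *If $U$ is faithfully balanced and $R$ is left artinian, a bounded above complex is reflexive if and only if its cohomology modules are finitely generated.*
3. *The following are equivalent: (a) every left $R$-module is orthogonal; (b) every left $R$-module lies in $\mathcal C$; (c) the injective hull of every simple left $R$-module is reflexive. When they hold, a complex is reflexive if and only if its cohomology modules are linearly compact.*

Part (3) contains Müller's theorem.

**Theorem D.** *For every $n\ge1$ there is a faithfully balanced $n$-cotilting bimodule with the following properties. All modules in these statements are linearly compact in the ordinary sense.*

1. *For each of the $n+2$ conditions "$M\in\mathcal C$", "$M$ is $\mathcal C$-dense", and "$\operatorname{Nat}(\operatorname{Ext}^i(M,-),\iota)=0$" $(1\le i\le n)$, some module violates that condition and satisfies the others.*
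2. *If $n=1$, the same holds for the four conditions "$M$ is $\Delta$-dense" and "$\Delta\Gamma^iM=0$" $(i=1,2,3)$.*
3. *If $n\ge2$, there is a map between reflexive modules whose kernel and cokernel are not reflexive. There is also a non-reflexive module $M$ with $\Delta M=\Gamma M=0$.*

By (3), both the criterion of [MT2] and the reduction to cohomology fail for every $n\ge2$. The failure of that reduction was known for *partial* cotilting bimodules [MT1, §3].

**Sources of ideas.** Deriving linear compactness from pure-injectivity goes back to [MRT]. Expressing density through cokernels follows [MT2, Theorem 4.6], which extends a result of Wisbauer. Minamoto [Mi] describes derived biduals as homotopy limits; the formula in Theorem B is a counterpart with no higher limits.

## 2. Preliminaries

Every $n$-cotilting module is pure-injective ([St]; [Ba] for $n=1$). In a pure-injective module, every finitely solvable system of linear equations is solvable. An indecomposable pure-injective module has a local endomorphism ring. For the last two facts see [JL, Chapter 7].

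The adjunction gives $D(\eta_X)\eta_{DX}=1$. Thus $DX$ is a summand of $D^3X$, and duals of reflexive complexes are reflexive. Reflexive complexes are closed under shifts, cones and summands.

A *finite complex* is a complex $\operatorname{Hom}_S(Y,U)$, where $Y$ is a bounded complex of finitely generated free right $S$-modules. Its terms are finite powers of $U$. Since $S=\operatorname{End}({}_RU)$ and (C2) holds, $S_S$ is reflexive. Hence all finite complexes, including $U$, are reflexive.

**Lemma 1.**

1. *$D^2$ preserves $\mathcal D^{\le0}(R)$. For a module $M$, the cohomology of $D^2M$ lies in degrees $[-n,0]$.*
2. *The functor $M\mapsto\widehat M$ on modules is right exact, and $\eta^0_N$ is bijective for $N\in\operatorname{pres}U$.*
3. *Every module in ${}^\perp U$ embeds in a power of $U$. A module $M$ with $D^2M=0$ is zero.*

*Proof.* (1) Let $X\in\mathcal D^{\le0}$. A free resolution represents $DX$ by a complex $Y$ of powers of $U_S$ in degrees $\ge0$. Consider its brutal truncations. We have $D(Y^{\ge n})\in\mathcal D^{\le0}$ by (C1), and $D(Y^{<n})\in\mathcal D^{\le0}$ by (C2). So $D^2X\in\mathcal D^{\le0}$. For a module $M$ we also have $DM\in\mathcal D^{\le n}$, so $D^2M\in\mathcal D^{\ge-n}$.

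(2) Right exactness follows from (1) and the long exact sequence. Apply it to $U^a\to U^b\to N\to0$.

(3) Let $M\in{}^\perp U$. Embed it in a power $W^\alpha$ of the cogenerator in (C3). There is an epimorphism $p:U_0\to W^\alpha$ with $U_0\in\operatorname{Prod}U$ whose kernel has a finite $\operatorname{Prod}U$-resolution. Dimension shifting gives $\operatorname{Ext}^1(M,\ker p)=0$, so the embedding lifts to $U_0$.

If $D^2M=0$, then $DM=0$, being a summand of $D^3M$. So $M\in{}^\perp U$ and $\Delta M=0$, whence $M=0$. ∎

## 3. Proofs of Theorems A and B

Suppose $f:X\to Z$ is a morphism and $\eta^0_Z$ is bijective, for instance $Z$ is a finite complex or $Z\in\operatorname{pres}U$. Put
$$\hat f=(\eta^0_Z)^{-1}\circ H^0D^2f:\ \widehat X\to H^0Z .$$
By naturality, $\hat f\eta^0_X=f_*$, and $\widehat{gf}=g_*\hat f$ whenever both sides are defined.

**Lemma 2.** *Let $\mathcal T$ be either the class of finite complexes or $\operatorname{pres}U$, and let $X\in\mathcal D(R)$.*

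1. *The maps $\hat f$, for $f:X\to Z$ with $Z\in\mathcal T$, have zero common kernel.*
2. *Every finitely solvable system $\hat f_j(\xi)=z_j$, with $f_j:X\to Z_j$, $Z_j\in\mathcal T$ and $z_j\in H^0Z_j$, has a solution $\xi\in\widehat X$.*

*Proof.* **Finite complexes.** Choose a semi-free resolution $Y$ of $DX$. This is a K-projective complex of free modules with a well-ordered homogeneous basis, in which the differential of each basis element is a combination of earlier ones. By transfinite induction, each finite set of basis elements lies in a subcomplex spanned by finitely many basis elements.

We have $\widehat X=H^0\operatorname{Hom}_S(Y,U)$. By adjunction, a morphism $f$ from $X$ to a finite complex $\operatorname{Hom}_S(Y',U)$ corresponds to the homotopy class of a chain map $q:Y'\to Y$. Then $\hat f[\xi]=[\xi q]$.

For (1), let $\xi:Y^0\to U$ be a cocycle whose class is killed by every $\hat f$. Its restriction to each subcomplex spanned by finitely many basis elements is a coboundary. Consider the equations
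$$\sigma(db)=\xi(b)\qquad(b\text{ in the basis of }Y^0),$$
whose unknowns are the values of $\sigma:Y^1\to U$ on the basis. This is a finitely solvable system of linear equations in $U_S$. It has a solution by pure-injectivity, so $[\xi]=0$.

For (2), represent $f_j$ by $q_j:Y_j\to Y$, and $z_j$ by a cocycle $\zeta_j:Y_j^0\to U$. We need maps $\xi:Y^0\to U$ and $\sigma_j:Y_j^1\to U$ with
$$\xi d=0,\qquad \xi q_j-\sigma_jd=\zeta_j\quad\text{for all }j .$$
Evaluated on bases, this is again a finitely solvable linear system in $U_S$. So it is solvable.

**The class $\operatorname{pres}U$.** For a finite complex $Z$, put $N=\operatorname{coker}(Z^{-1}\to Z^0)\in\operatorname{pres}U$. The projection in degree $0$ is a chain map $c:Z\to N$, and $c_*$ is injective. Since $\widehat{cf}=c_*\hat f$, statement (1) follows from the first case.

For (2), apply the first case of (1) to $N\in\operatorname{pres}U$. Since $\widehat N\cong N$, the maps $g_*$, for $g:N\to Z$ with $Z$ finite, have zero common kernel. Hence, for a test $f:X\to N$, the equation $\hat f(\xi)=z$ is equivalent to the family of equations $\widehat{gf}(\xi)=g_*(z)$. This reduces (2) to the first case. ∎

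**Lemma 3.** *For a test $f:X\to N$,*
$$\operatorname{im}\hat f=\{z\in N:\ g(z)=0\text{ for all }g:N\to N'\text{ in }\operatorname{pres}U\text{ with }gf=0\}.$$

*Proof.* Complete $f$ to a triangle $X\to N\xrightarrow{u}X'\to X[1]$. The sequence $\widehat X\to\widehat N\to\widehat{X'}$ is exact, so
$$\operatorname{im}\hat f=\ker(\eta^0_{X'}u_*).\tag{3.1}$$
By Lemma 2(1), $z$ lies in this kernel if and only if $(hu)(z)=0$ for all tests $h:X'\to N'$. The maps $hu$ are exactly the maps $g:N\to N'$ with $gf=0$. ∎

**Proof of Theorem B.** After shifting, we may take $i=0$.

Send $\xi\in\widehat X$ to the natural transformation $f\mapsto\hat f(\xi)$. This assignment is injective by Lemma 2(1).

Conversely, let $\theta$ be a natural transformation. If $gf=0$, then $g(\theta(f))=\theta(gf)=0$. So $\theta(f)\in\operatorname{im}\hat f$ by Lemma 3. Finitely many tests combine into a single test $X\to\bigoplus N_j$. Therefore the system $\hat f(\xi)=\theta(f)$, indexed by all tests, is finitely solvable. It has a solution by Lemma 2(2). This proves the formula.

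By Lemma 2(1), $\ker\eta^0_X=\bigcap_f\ker f_*$. So $\eta^0_X$ is injective exactly when (Sep) holds.

By Lemma 3, condition (Den) says that $\operatorname{im}f_*=\operatorname{im}\hat f$ for every test $f$. If $\eta^0_X$ is onto, this holds, and (Lc) follows from Lemma 2(2).

Finally, assume (Den) and (Lc), and let $\xi\in\widehat X$. By (Den), the system $f_*(x)=\hat f(\xi)$, indexed by all tests, is finitely solvable. By (Lc) it has a solution $x$. Lemma 2(1) gives $\eta^0_X(x)=\xi$. ∎

**Proof of Theorem A.** Tests of a module $M$ are ordinary homomorphisms. So (Sep) says that $M\in\mathcal C$, and (Den) says that $M$ is $\mathcal C$-dense.

Next we show that (Lc) is $\mathcal C$-linear compactness. Assume (Lc). Take an inverse system of epimorphisms $p_\lambda:M\to M_\lambda$ with $M_\lambda\in\mathcal C$, and an element $(y_\lambda)\in\varprojlim M_\lambda$. The equations $gp_\lambda(x)=g(y_\lambda)$, for all $\lambda$ and all tests $g$ of $M_\lambda$, are finitely solvable. A solution maps to $(y_\lambda)$.

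Conversely, take a finitely solvable system $f_j(x)=z_j$. For each finite set $J$ of indices, let $M_J\in\mathcal C$ be the image of $M$ in $\bigoplus_{j\in J}N_j$. The tuples $(z_j)_{j\in J}$ define an element of $\varprojlim M_J$, and any preimage in $M$ solves the system.

Theorem B also gives
$$H^{-i}D^2M\cong\operatorname{Nat}(\operatorname{Ext}^i(M,-),\iota).$$
Together with Lemma 1(1), we obtain:

- $\eta^0_M$ is injective if and only if $M\in\mathcal C$;
- $\eta^0_M$ is onto if and only if $M$ is $\mathcal C$-dense and $\mathcal C$-linearly compact;
- $D^2M$ is concentrated in degree $0$ if and only if $M$ is orthogonal.

This proves (1)⇔(2) and (1)⇒(3).

Assume (3). Then $D^2M=\widehat M$, and there is an exact sequence
$$0\to K\to M\xrightarrow{\eta_M}\widehat M\to0 .$$
The map $D^2(\eta_M)$ is a split monomorphism, because $D(\eta_M)$ is a split epimorphism. Hence $D^2K[1]$ is a summand of $D^2\widehat M$. By Lemma 1(1), $D^2K[1]$ has cohomology only in negative degrees. But $D^2\widehat M$ has none there, since $\widehat M$ is orthogonal. So $D^2K=0$, and $K=0$ by Lemma 1(3). ∎

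**The case $n=1$.** By [MT2, Proposition 1.7],
$$H^{-1}D^2M=\Delta\Gamma M,\qquad 0\to\Gamma^2M\to\widehat M\to\Delta^2M\to0\ \text{ is exact}.\tag{3.2}$$
Since $\Gamma\Delta=0$, we get $\Gamma\widehat M\cong\Gamma^3M$. This justifies the comment after Theorem A.

## 4. Proof of Theorem C

**(1)** Suppose ${}_RU$ is not a finite direct sum of indecomposables. Splitting repeatedly gives nonzero submodules $U_1,U_2,\dots$ such that each $U_1\oplus\dots\oplus U_r$ is a summand of $U$.

For $r\ge0$, the submodule $N_r=\bigoplus_{j>r}U_j$ is a directed union of summands, hence pure in $U$. So $\operatorname{Hom}(U,U)\to\operatorname{Hom}(N_r,U)$ is onto. Since $U$ and $N_r$ lie in ${}^\perp U$, so does $U/N_r$. Thus $U/N_r\in\mathcal C$ by Lemma 1(3).

By Theorem A, $U\to\varprojlim U/N_r$ is onto. We conclude as in [MT2, Proposition 3.3]. Choose $0\neq u_j\in U_j$. There is $x\in U$ with $x\equiv u_1+\dots+u_r\pmod{N_r}$ for all $r\ge0$. Then $x\in N_0$ has infinitely many nonzero components, a contradiction.

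So $U$ is a finite direct sum of modules with local endomorphism rings, and $S$ is semiperfect. In the faithfully balanced case, symmetry gives the result for $R$.

**(2)** A bounded above complex with finitely generated cohomology has a bounded above resolution $Y$ by finitely generated free modules. Each brutal truncation $Y^{\ge m}$ is reflexive. Both $Y^{<m}$ and $D^2(Y^{<m})$ lie in $\mathcal D^{<m}$. Letting $m\to-\infty$ shows that $Y$ is reflexive.

Conversely, let $X\in\mathcal D^{\le0}$ be reflexive, and put $H=H^0X$. Lemma 1(1) gives $\widehat X\cong\widehat H$, so $\eta^0_H$ is bijective.

Suppose $H$ is not finitely generated. Since $R$ is left artinian, $H$ then has a quotient $M=\bigoplus_{j\in\mathbb N}L_j$ with each $L_j$ simple. By right exactness $\eta^0_M$ is onto, so $M$ is $\mathcal C$-linearly compact. Finite sums of the $L_j$ are reflexive, so they lie in $\mathcal C$. Hence $\bigoplus L_j\to\prod L_j$ is onto, which is absurd.

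So $H$ is finitely generated, hence reflexive. Then the canonical truncation $\tau^{<0}X$ is reflexive, and we continue downwards.

**(3)** We use that $\operatorname{Hom}_{\mathcal D(R)}(X,W)=\operatorname{Hom}_R(H^0X,W)$ for every injective module $W$.

(a)⇒(b). Let $j:K\to M$ be the kernel of $\eta^0_M$. Since $D^2M$ is a module, $\eta_Mj=0$. Hence $Dj=D(\eta_Mj)\eta_{DM}=0$, so $\widehat K\to\widehat M$ is zero. This map is also injective, because $M/K$ is orthogonal. Thus $D^2K=\widehat K=0$, and $K=0$.

(b)⇒(c). Let $W$ be the injective hull of a simple module $L$. By Lemma 2(1), there is a morphism $f:W\to Z$ to a finite complex with $f_*(L)\ne0$. Then $f_*$ is injective, so it has a retraction $H^0Z\to W$. This lifts to a retraction of $f$. So $W$ is a summand of the reflexive complex $Z$.

(c)⇒(a). For any complex $X$, every nonzero element of $H^0X$ survives under some morphism from $X$ to the injective hull of a simple module. That morphism factors through $\eta_X$. So $\eta^0_X$ is injective for all $X$.

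By (3.1), it follows that $\operatorname{im}\hat f=\operatorname{im}f_*$ for every test of every complex. Apply this to $X=M[i]$ with $i\neq 0$. All $\hat f$ vanish, so $H^iD^2M=0$ by Lemma 2(1).

We have also shown that, under (c), every complex satisfies (Sep) and (Den). Moreover, every submodule of $H^0X$ is an intersection of kernels of maps to injective hulls of simples. These hulls lie in $\mathcal C$, so every submodule is an intersection of kernels $\ker f_*$. Thus every congruence in $H^0X$ is equivalent to a family of equations as in (Lc). So (Lc) is the linear compactness of $H^0X$, and Theorem B finishes the proof. ∎

## 5. The examples

Fix $n\ge1$. We first build a cotilting bimodule from a valuation ring, and then enlarge it by triangular matrices.

### 5.1. The valuation ring

Let $k$ be a field. Let $Q=k((t^{\mathbb Q}))$ be the field of Hahn series, with valuation $\nu$, valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$.

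The ring $\mathcal O$ is a maximal valuation domain. We use the following standard facts [Ma, FS]. The $\mathcal O$-module $Q$ is linearly compact. For every nonzero ideal $J$, the module $Q/J$ is injective and $\operatorname{Ext}^1_{\mathcal O}(Q,J)=0$. Consequently
$$\operatorname{Hom}_Q(Y,Q)\cong\operatorname{Hom}_{\mathcal O}(Y,Q/J)\quad\text{for every $Q$-vector space }Y.\tag{5.1}$$

Put $\Omega=Q/\mathfrak m$, an injective cogenerator, and $(-)^\vee=\operatorname{Hom}_{\mathcal O}(-,\Omega)$. By (5.1), evaluation $Y\to Y^{\vee\vee}$ is bijective for $Y=Q$. It is therefore bijective for every subquotient of $Q$.

Let $I=\{x\in Q:\nu(x)>\sqrt2\}$, and write $(J':J)=\{x\in Q:xJ\subseteq J'\}$. Since $\sqrt2\notin\mathbb Q$,
$$\mathfrak mI=I,\qquad(I:\mathfrak m)=I,\qquad(I:I)=\mathcal O,\qquad I\cdot(\mathfrak m:I)=\mathfrak m.\tag{5.2}$$

### 5.2. A first cotilting bimodule

For $a<0\le b$, let $\mathcal K[a,b]$ be the category of complexes $N^a\to\dots\to N^b$ of $\mathcal O$-modules in which $N^0$ is a $Q$-vector space. Kernels, cokernels, sums and products are computed termwise.

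The functor $N\mapsto N^i$ is represented by an object $\Pi_i$. It is the part in degrees $\le b$ of the following exact complex starting in degree $i$:
$$\mathcal O\to Q\to Q/\mathcal O\ \ (i=-1),\qquad Q\xrightarrow{1}Q\ \ (i=0),\qquad\mathcal O\xrightarrow{1}\mathcal O\ \ (\text{otherwise}).$$
So $\bigoplus_i\Pi_i$ is a small projective generator. Using these generators, identify
$$\mathcal K[-n,0]=A\text{-Mod},\qquad\mathcal K[-1,n-1]=\text{Mod-}B$$
for $\mathcal O$-algebras $A$ and $B$.

The *extended complex* of $N\in\mathcal K[a,b]$ is obtained by appending the cokernel $N^{b+1}=H^b(N)$. Define
$$\nabla:\mathcal K[a,b]\to\mathcal K[-b-1,-a-1],\qquad(\nabla N)^j=(N^{-j})^\vee,$$
with the transposed differentials.

A morphism $Y\to\nabla N$ amounts to $\mathcal O$-bilinear pairings $N^i\times Y^{-i}\to\Omega$, for $a<i\le b$, such that $\langle dx,y\rangle=\langle x,dy\rangle$ and $\langle dx,dy\rangle=0$ whenever these expressions are defined. This description is symmetric in $N$ and $Y$. So the two functors $\nabla$ between $A$-Mod and Mod-$B$ are adjoint on the right. They are therefore the functors $\operatorname{Hom}(-,E)$ for a bimodule ${}_AE_B$, with ${}_AE=\nabla B$ and $E_B=\nabla A$.

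**Lemma 4.** *$E$ is a faithfully balanced $n$-cotilting bimodule. On either side, $N\in{}^\perp E$ if and only if its extended complex is exact. In that case $\nabla N\in{}^\perp E$. If in addition the terms of $N$ are subquotients of $Q$, then $N\to\nabla^2N$ is bijective.*

*Proof.* We treat both sides at once, with $b-a=n$. Let $E_i$ represent $N\mapsto(N^i)^\vee$, and let $E_*$ represent $N\mapsto H^b(N)^\vee$. The $E_i$ are injective, and $\bigoplus_{a\le i\le b}E_i$ is a cogenerator. By the definition of $\nabla$,
$$E=E_*\oplus\bigoplus_{a<i\le b}E_i .$$
The sequence
$$0\to E_*\to E_b\to\dots\to E_a\to0$$
is exact. Indeed, it is exact after applying each $\operatorname{Hom}(\Pi_i,-)$, because $\Pi_i$ has no cohomology below degree $b$. This gives (C1), (C3), and
$$\operatorname{Ext}^s(N,E)=H^{b-s}(N)^\vee\qquad(s>0).\tag{5.3}$$
The description of ${}^\perp E$ follows. In particular this class is closed under products.

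For $N\in{}^\perp E$, the extended complex of $\nabla N$ is the termwise dual of that of $N$. So $\nabla N\in{}^\perp E$, and $N\to\nabla^2N$ is termwise evaluation. Applying this to the $\Pi_i$ gives (C2) and faithful balance. ∎

### 5.3. The module $V$

For a nonzero ideal $J$ of $\mathcal O$, let $V_J$ be the $A$-module $(J\hookrightarrow Q)$ in degrees $-1,0$. By (5.1),
$$\operatorname{Hom}_A(N,V_J)=\{\phi\in\operatorname{Hom}_Q(N^0,Q):\phi(dN^{-1})\subseteq J\}\cong\operatorname{Hom}_{\mathcal O}(H^0N,Q/J).$$
Thus $E_*=V_{\mathfrak m}$. Also $V_{\mathcal O}=\Pi_{-1}$ is projective.

Put $V=V_I$. The injective module $Q/I$ is a summand of a power of $\Omega$. So $V\in\operatorname{Prod}E$ by Yoneda's lemma.

Write $E_*=Ee$ for an idempotent $e\in B$, and put $F=Be\otimes_{\mathcal O}I$. This is a flat left $B$-module, and $E\otimes_BF=V_{\mathfrak m}\otimes_{\mathcal O}I=V$ by (5.2). For every $A$-module $N$ there is a natural map
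$$\mu_N:\ \nabla N\otimes_BF=\operatorname{Hom}_A(N,V_{\mathfrak m})\otimes_{\mathcal O}I\longrightarrow\operatorname{Hom}_A(N,V),\qquad\phi\otimes x\mapsto x\phi .$$

**Lemma 5.** *The map $\mu_N$ is always injective. It is bijective if $H^0N=0$ or $N=E$. The image of $\mu_V$ is $\mathfrak m\subset\mathcal O=\operatorname{End}V$.*

*Proof.* The module $\operatorname{Hom}_A(N,V_{\mathfrak m})$ lies in the $Q$-vector space $\operatorname{Hom}_Q(N^0,Q)$, and $I$ is flat. This gives injectivity.

If $H^0N=0$, both sides vanish. This covers the summands $E_i$ with $-n<i\le0$: they are $Q\xrightarrow1Q$ or $\Omega\xrightarrow1\Omega$ in degrees $i-1,i$.

For $N=V_J$, the map is the inclusion $I\cdot(\mathfrak m:J)\subseteq(I:J)$. Apply (5.2) with $J=\mathfrak m$ and $J=I$. ∎

### 5.4. The triangular extension

With the matrix actions, put
$$R=\begin{pmatrix}A&V\\0&k\end{pmatrix},\qquad U=\begin{pmatrix}E&V\\0&k\end{pmatrix},\qquad S=\begin{pmatrix}B&F\\0&k\end{pmatrix}.$$

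A left $R$-module is a pair $(N,H)$ with an $A$-map $V\otimes_kH\to N$. We identify an $A$-module $N$ with $(N,0)$; this preserves projectives. Let $P=(V,k)$, which is projective. Let $L=P/V=(0,k)$, which is simple and injective. Then ${}_RU=E\oplus P$.

A right $S$-module is a pair $(Y,K)$ with a $k$-map $Y\otimes_BF\to K$. Let $T=(0,k)$, which is projective, and let $GY=(Y,Y\otimes_BF)$. The functor $G$ is exact and left adjoint to the exact functor $(Y,K)\mapsto Y$. We have $U_S=GE\oplus T$ and
$$\operatorname{Ext}^s_S(GY,U)=\operatorname{Ext}^s_B(Y,E)\qquad(s\ge0).\tag{5.4}$$
A module $(Y,K)$ with injective structure map is the direct sum of $GY$ and copies of $T$.

**Lemma 6.** *${}_RU_S$ is a faithfully balanced $n$-cotilting bimodule.*

*Proof.* **Balance.** We have $\operatorname{Hom}_R(P,E)=0$ and $\operatorname{End}P=k$. Also $\operatorname{Hom}_R(E,P)=\operatorname{Hom}_A(E,V)=F$ by Lemma 5. So $\operatorname{End}({}_RU)=S$. Likewise $\operatorname{End}(GE)=A$, $\operatorname{Hom}(T,GE)=V$, $\operatorname{Hom}(GE,T)=0$ and $\operatorname{End}T=k$. So $\operatorname{End}(U_S)=R$.

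**A remark on (C3).** On either side, let $\mathcal R$ be the class of modules with a finite left $\operatorname{Prod}U$-resolution. Once (C2) holds, dimension shifting gives $\operatorname{Ext}^{>0}(\operatorname{Prod}U,\mathcal R)=0$. The horseshoe and mapping cone constructions then show that $\mathcal R$ is closed under extensions and under cokernels of monomorphisms.

**Left side.** The module $P$ has the submodule $V\in\operatorname{Prod}E$, with injective quotient $L$. So for $s>0$, the vanishing of $\operatorname{Ext}^s_R(M,E)$ implies that of $\operatorname{Ext}^s_R(M,U)$. Each $M=(N,H)$ fits in an exact sequence
$$0\to V\otimes_kH\to N\oplus(P\otimes_kH)\to M\to0 .$$
Here $V\otimes_kH\in{}^\perp E$, and $\operatorname{Ext}^s_R(P\otimes_kH,E)=0$ for all $s\ge0$. Therefore $\operatorname{Ext}^s_R(M,E)=\operatorname{Ext}^s_A(N,E)$ for $s\ge2$, which gives (C1).

The sequence also shows that $M\in{}^\perp U$ if $N\in{}^\perp E$ and $V\otimes_kH\to N$ is a pure monomorphism, because ${}_AE$ is pure-injective.

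This applies to $E^\alpha$, and also to $P^\alpha=(V^\alpha,k^\alpha)$. Indeed, a finite-dimensional subspace $H_0\subseteq k^\alpha$ projects isomorphically onto $k^J$ for a suitable finite set $J$ of coordinates. So $V\otimes H_0\to V^\alpha$ is a split monomorphism, and the direct limit $V\otimes k^\alpha\to V^\alpha$ is a pure monomorphism. This proves (C2).

Let $W$ be the injective cogenerator of $A$-Mod from Lemma 4. For any nonzero vector space $H'$, the module $(W,\operatorname{Hom}_A(V,W))\oplus(0,H')$ is an injective cogenerator of $R$-Mod. Choose $H'$ so that the second component is isomorphic to some $k^\alpha$. This cogenerator has the submodule $W\in\mathcal R$, with quotient $P^\alpha/V^\alpha\in\mathcal R$. This proves (C3).

**Right side.** Each module fits in an exact sequence
$$0\to T^{(\beta)}\to GY\oplus T^{(\gamma)}\to(Y,K)\to0.\tag{5.5}$$
Together with (5.4), this gives (C1).

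The structure map of $(GE)^\alpha=(E^\alpha,V^\alpha)$ is $\mu_N$ for $N=A^{(\alpha)}$, so it is injective. Thus $U^\alpha$ is the direct sum of $G(E^\alpha)$ and copies of $T$. This gives (C2), and shows that $G(\operatorname{Prod}E)\subseteq\operatorname{Prod}U$. Also $T^{(\beta)}\in\operatorname{Prod}U$, being a summand of $T^\beta$.

Let $(Y,K)$ be an injective cogenerator of Mod-$S$. Then $Y$ is injective, since $G$ is exact. Every module $(Y',0)$ with $Y'$ injective is injective. After adding such a summand, we may assume that $Y$ is a power of the injective cogenerator of Mod-$B$ from Lemma 4. Then $GY\in\mathcal R$, and (5.5) gives (C3). ∎

### 5.5. Computing biduals

Call an $R$-module $M$ *acyclic* if both $M$ and $\Delta M$ lie in ${}^\perp U$. Given a finite resolution by acyclic modules, $D^2$ and $\eta$ are computed by applying $\Delta^2$ and evaluation termwise. Finitely generated projective modules, such as $P$ and $V_{\mathcal O}$, are acyclic and reflexive.

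Let $N\in{}^\perp E$ be an $A$-module. Then $\operatorname{Ext}^s_R(N,U)=\operatorname{Ext}^s_A(N,E\oplus V)=0$ for $s>0$. Also $\Delta N=(\nabla N,\operatorname{Hom}_A(N,V))$, with structure map $\mu_N$. By Lemma 5 there is a split exact sequence
$$0\to G\nabla N\to\Delta N\to(0,\operatorname{coker}\mu_N)\to0.\tag{5.6}$$
So $N$ is acyclic, by Lemma 4 and (5.4). The composite $N\to\Delta^2N\to\Delta G\nabla N=\nabla^2N$ is the evaluation map for $E$. We need two cases.

First, for $2\le i\le n$, let $J_i=(\mathcal O/I\xrightarrow1\mathcal O/I)$ in degrees $-i,-i+1$. Lemmas 4 and 5 show that $J_i$ is acyclic and reflexive.

Second, take $N=V$. The last term of (5.6) is $T$, and $\Delta T=P$. Hence
$$\Delta^2V=V\oplus P,$$
with evaluation equal to the inclusion of the first summand.

Let $x\in\mathcal O=\operatorname{Hom}_R(V,P)$ have constant term $\bar x\in k$. The composite $T=\Delta P\xrightarrow{\Delta x}\Delta V\to T$ is multiplication by $\bar x$. Therefore
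$$\Delta^2x:V\oplus P\to P\quad\text{is}\quad(v,p)\mapsto xv+\bar xp.\tag{5.7}$$

For $1\le i\le n$, let $W_i$ be the $A$-module consisting of $\mathcal O/I$ in position $-i$. It has the resolution
$$0\to V\to V_{\mathcal O}\to J_2\to\dots\to J_i\to W_i\to0,$$
with no $J$-terms when $i=1$. Applying $\Delta^2$ to the resolution only replaces $V$ by $V\oplus P$, and $\operatorname{Hom}_R(P,V_{\mathcal O})=0$. This gives the second row of the table below. The last row uses $V_{t^2\mathcal O}\cong V_{\mathcal O}$. The three rows between them follow from (5.7).

| $M$ | $\Delta^2$ of the defining map | $D^2M$ |
|---|---|---|
| $V$ | | $V\oplus P$ |
| $W_i$ | | $W_i\oplus P[i]$ |
| $L=P/V$ | $(v,p)\mapsto v+p$ | $V[1]$ |
| $M_1=P/tV$ | $(v,p)\mapsto tv$ | $M_1\oplus P[1]$ |
| $M_2=P^2/\{(v,tv):v\in V\}$ | $(v,p)\mapsto(v+p,\,tv)$ | $M_1$ |
| $M_3=V/V_{t^2\mathcal O}$ | $v\mapsto(v,0)$ | $M_3\oplus P$ |

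For $V$, $W_i$, $M_1$ and $M_3$, the unit is the inclusion of the first summand. For $M_2$, it is the surjection induced by the second projection, and its kernel is isomorphic to $P$. So no module in the table is reflexive.

All these modules, as well as $V_{\mathcal O}$ and the $J_i$, are linearly compact. Indeed, linear compactness passes to submodules, quotients and extensions [Xu, §3]. The $A$-modules involved are already linearly compact over $\mathcal O$, and $P/V$ is simple.

### 5.6. Proof of Theorem D

**(1)** Use the three equivalences in the proof of Theorem A, and the formula for $H^{-i}D^2M$. The module $M_2$ fails only to lie in $\mathcal C$. The module $V$ fails only to be $\mathcal C$-dense. The module $W_i$ fails only the $i$-th orthogonality condition.

**(2)** Let $n=1$. Since $\Gamma V=0$, the module $V$ satisfies all three vanishing conditions. It is not $\Delta$-dense: by (5.7), some element of $\Delta^2V$ takes a value outside $V$ on the inclusion $V\to P\subseteq U$.

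The modules $L,M_1,M_2,M_3$ are all killed by $\Delta$. For the first three, $\Delta M$ is the kernel of a map $T^r\to\Delta V$ sending a basis to $\{1\}$, $\{t\}$ or $\{1,t\}$ respectively. These subsets of $\mathcal O$ are $k$-linearly independent. The $A$-module $M_3$ is concentrated in position $-n$. So $\nabla M_3=0$, and hence also $\operatorname{Hom}(M_3,V)=0$.

These four modules are therefore trivially $\Delta$-dense. By (3.2), each satisfies $\Gamma^2M=\widehat M$ and $\Delta\Gamma M=H^{-1}D^2M$. The previous table now gives:

| $M$ | $\Gamma^2M$ | $\Delta\Gamma M$ | $\Delta\Gamma^2M$ | $\Delta\Gamma^3M$ |
|---|---|---|---|---|
| $L$ | $0$ | $V$ | $0$ | $0$ |
| $M_3$ | $M_3\oplus P$ | $0$ | $T$ | $0$ |
| $M_2$ | $M_1$ | $0$ | $0$ | $P$ |

So each of the three vanishing conditions can fail alone.

**(3)** Let $n\ge2$. The map $V_{\mathcal O}\to J_2$ between reflexive modules has kernel $V$ and cokernel $W_2$. It is thus a reflexive two-term complex, neither of whose cohomology modules is reflexive.

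Finally, $\nabla W_n=0$, and $\operatorname{Ext}^1_A(W_n,E)=0$ by (5.3). Since $V\in\operatorname{Prod}E$, it follows that $\Delta W_n=\Gamma W_n=0$. Yet $W_n$ is not reflexive. ∎
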